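\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[The six-vertex constant factor from one loop equation]{The constant factor in the six-vertex model from one loop equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the asymptotic formula
$Z_N=CF^{N^2}G^{\sqrt N}N^{1/4}\big(1+O(N^{-1/2})\big)$, including the value of $C$, for the partition function of the six-vertex model with domain wall boundary conditions on the critical line separating the ferroelectric and disordered phases. The formula is due to Bleher and Liechty, and the value of $C$ to Bleher and Bothner. We deform the weight in the Izergin-Korepin determinant to a Laguerre weight and control the deformation by a single loop equation. The variance term in this equation is bounded by the squared norm of an operator of rank one. No Riemann-Hilbert problem, asymptotics of orthogonal polynomials, Toda equation or double scaling limit is used.
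\end{abstract}

\maketitle

\section{Introduction and summary of results}

A configuration of the six-vertex model on the $N\times N$ square grid is an orientation of the edges in which each vertex has exactly two incoming arrows. Under {\it domain wall boundary conditions}, the external vertical edges point into the grid and the external horizontal edges point out of it. The six possible vertex states form three pairs under reversal of all arrows. These pairs receive the weights $a$, $b$ and $c$, where $c$ belongs to the pair whose two horizontal arrows have opposite directions. The partition function $Z_N$ is the sum, over all configurations, of the product of the vertex weights.

We work on the line $b-a=c$, which separates the ferroelectric phase from the disordered one, and we normalize the weights as
\begin{equation}\label{weights}
a=\frac{\al-1}{2},\qquad b=\frac{\al+1}{2},\qquad c=1,\qquad \al>1.
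\end{equation}
The only fact about the model that we need is the {\it Izergin-Korepin formula} \cite{K,I,ICK}. For the weights \eqref{weights} it states (see \cite{BL,BB}) that
\begin{equation}\label{IK}
Z_N=\frac{(2ab)^{N^2}}{\prod_{k=0}^{N-1}(k!)^2}\,
\det\left(\frac{d^{\,i+j}\varphi}{d\al^{i+j}}\right)_{i,j=0}^{N-1},
\qquad \varphi(\al)=\frac{2}{\al^2-1}.
\end{equation}
Following Zinn-Justin \cite{Z}, we write $\varphi$ as a Laplace transform, $\varphi=\frac12\int_0^\infty e^{-ax}(1-e^{-x})\,dx$. Since $\frac{d}{d\al}=\frac12\frac{d}{da}$, formula \eqref{IK} becomes
\begin{equation}\label{hankel}
Z_N=\frac{(ab)^{N^2}}{\prod_{k=0}^{N-1}(k!)^2}\,
\det\left(\int_0^\infty x^{i+j}e^{-ax}(1-e^{-x})\,dx\right)_{i,j=0}^{N-1}.
\end{equation}

Bleher and Liechty \cite{BL} found the large $N$ behavior of $Z_N$ up to a constant factor. That factor is the main result of Bleher and Bothner \cite{BB}. Together, their theorems read as follows.

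\begin{theo}[see \cite{BL,BB}]\label{main}
As $N\to\infty$, uniformly for $\al$ in compact subsets of $(1,\infty)$,
\begin{equation}\label{asym}
Z_N=CF^{N^2}G^{\sqrt N}N^{1/4}\left(1+O\big(N^{-1/2}\big)\right),
\end{equation}
where
\begin{equation*}
F=\frac{\al+1}{2},\qquad
G=\exp\left[-\zeta\left(\frac32\right)\sqrt{\frac{\al-1}{2\pi}}\,\right],\qquad
C=e^{c_0}(\al-1)^{1/4},
\end{equation*}
$\zeta$ is the Riemann zeta function, and
\begin{equation}\label{c0}
c_0=\frac14\ln2+\frac12\ln\pi+\frac1{4\pi}\sum_{n=1}^\infty\left[-\frac\pi n+\sum_{m=1}^\infty\frac1{(m+n)\sqrt{mn}}\right].
\end{equation}
\end{theo}

In this paper we prove the whole of Theorem \ref{main} directly from \eqref{hankel}. The proof also shows how the error depends on $\al$, and we state the result in that form.

\begin{theo}\label{quant}
For all $N\ge1$ and $N^{-1}\le a\le N$,
\begin{equation}\label{quanteq}
\ln Z_N=N^2\ln b-\zeta\left(\frac32\right)\sqrt{\frac{aN}{\pi}}+\frac14\ln(2aN)+c_0
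+O\left(\frac{1+a^2}{\sqrt{aN}}\right),
\end{equation}
with an absolute constant in the error term.
\end{theo}

\begin{rem}
Theorem \ref{main} follows by exponentiating \eqref{quanteq}, because $2a=\al-1$. The error in \eqref{quanteq} tends to zero in the wider range $N^{-1}\ll\al-1\ll N^{1/3}$.
\end{rem}

The proof in \cite{BB} starts with a Riemann-Hilbert analysis of the orthogonal polynomials associated with \eqref{hankel}, uniform as $\al\to\infty$. The Toda equation then gives the dependence of $C$ on $\al$ up to two numbers, and these are found by matching expansions through the double scaling regime in which $N/\al$ stays bounded. We know of no other proof. The closest general result is that of Basor, Chen and Widom \cite{BCW}. They use operator theory to find the asymptotics of Hankel determinants, with the constant term and an error $o(1)$, for weights $x^\nu e^{-x}U(x)$ in which $U$ has no zeros and $U-1$ is a Schwartz function. This does not cover \eqref{hankel}: the function $1-e^{-x}$ vanishes at the origin, and $(1-e^{-x})/x$ tends to zero at infinity. A related determinant with the finite-temperature Bessel kernel was recently analyzed by Riemann-Hilbert methods in \cite{HXZ}.

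Our approach is to join the weight in \eqref{hankel} to the Laguerre weight $xe^{-ax}$, whose Hankel determinant is known exactly, so that no constant of integration is left to determine. Along the path we need the mean of one linear statistic, and we obtain it from the first loop equation. The use of loop equations for this purpose goes back to Johansson \cite{J}. See also \cite{PS,BG}, and \cite{FRW} for the Laguerre ensemble. Here the perturbation of the weight varies on a scale that is only a fraction $1/N$ of the length of the spectrum, at the hard edge, so a local estimate is required. Two observations supply it. First, the variance of the trace of the resolvent has a bound which depends neither on $N$ nor on the weight. A bound of this kind is used by Breuer and Duits \cite{BD}, and we include the short proof. Second, away from the positive axis, the coefficient of the unknown in the loop equation is a sum of terms that cannot cancel. This gives the a priori estimate in one step.

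The paper is organized as follows. Section \ref{sec2} introduces the deformation and the equilibrium measure. In Section \ref{sec3} we derive the loop equation and solve it to the required order. Section \ref{sec4} gives the asymptotics of the mean of the linear statistic, and Section \ref{sec5} completes the proof of Theorem \ref{quant}.

Throughout, we assume that $N^{-1}\le a\le N$. The constants implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$ are absolute.

\section{Deformation of the weight and equilibrium measure}\label{sec2}

\subsection{Deformation to the Laguerre weight}
For $x>0$ put
\begin{equation*}
h(x)=\ln(1-e^{-x}),\qquad f(x)=h(x)-\ln x,\qquad \beta(x)=1+xf'(x)=\frac{x}{e^x-1}.
\end{equation*}
Since $f(x)=\ln\int_0^1e^{-ux}\,du$, the function $f$ is smooth on $[0,\infty)$, with $f(0)=0$ and $-1\le f'\le0$. For $0\le t\le1$ consider the weight $w_t(x)=xe^{-ax+tf(x)}$. It satisfies
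\begin{equation}\label{logder}
\frac{xw_t'(x)}{w_t(x)}=\beta_t(x)-ax,\qquad \beta_t=1-t+t\beta,\qquad 0\le\beta_t\le1.
\end{equation}
By Heine's formula, its Hankel determinant is
\begin{equation*}
D(t)=\det\left(\int_0^\infty x^{i+j}w_t(x)\,dx\right)_{i,j=0}^{N-1}
=\frac1{N!}\int_{(0,\infty)^N}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^Nw_t(x_j)\,dx_j.
\end{equation*}
Let $\E_t$ denote expectation with respect to the probability density proportional to the last integrand. Let $\mu_t=\E_t\sum_j\delta_{x_j}$ be the mean counting measure, which has mass $N$.

The determinant in \eqref{hankel} is $D(1)$. The norms of the monic Laguerre polynomials give
\begin{equation*}
D(0)=\prod_{k=0}^{N-1}\frac{k!\,(k+1)!}{a^{2k+2}}=\frac{N!}{a^{N^2+N}}\prod_{k=0}^{N-1}(k!)^2,
\end{equation*}
and differentiation under the integral sign gives $(\ln D)'(t)=\int f\,d\mu_t$. Therefore
\begin{equation}\label{interp}
\ln Z_N=N^2\ln b+\ln\frac{N!}{a^N}+\int_0^1\left(\int f\,d\mu_t\right)dt.
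\end{equation}

\subsection{The equilibrium measure}
We compare every $\mu_t$ with one and the same measure $\rho$, the Marchenko-Pastur law of mass $N$. The arcsine law $\omega$ will appear in the correction. With $L=4N/a\ge4$, these are
\begin{equation*}
d\rho(x)=\frac a{2\pi}\sqrt{\frac{L-x}{x}}\,dx,\qquad
d\omega(x)=\frac{dx}{\pi\sqrt{x(L-x)}},\qquad 0<x<L.
\end{equation*}
Let $S(z)=\sqrt{1-L/z}$ be the branch on $\C\setminus[0,L]$ with $S(\infty)=1$. We use the classical integrals
\begin{equation}\label{stieltjes}
m_*(z):=\int\frac{d\rho(x)}{x-z}=\frac a2\big(S(z)-1\big),\qquad
\int\frac{d\omega(x)}{x-z}=-\frac1{zS(z)},
\end{equation}
and
\begin{equation}\label{logint}
\int\ln x\,d\rho(x)=N\ln\frac Na-N,\qquad \int\ln x\,d\omega(x)=\ln\frac Na,
\end{equation}
all of which follow from the substitution $x=L\sin^2\theta$.

\begin{prop}\label{prop-eq}
We have
\begin{align}
\int f\,d\rho&=-\zeta\left(\frac32\right)\sqrt{\frac{aN}\pi}-N\ln\frac Na+N+O\big(aL^{-1/2}\big),\label{frho}\\
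\int f\,d\omega&=-\ln\frac Na+O\big(L^{-1/2}\big).\label{fomega}
\end{align}
\end{prop}

\begin{proof}
By \eqref{logint}, it remains to integrate $h(x)=-\sum_{m\ge1}e^{-mx}/m$. For all $x>0$ the density of $\rho$ equals $\frac{a\sqrt L}{2\pi\sqrt x}\big(1+O(x/L)\big)$. Since $a\sqrt L=2\sqrt{aN}$ and $\int_0^\infty h(x)x^{-1/2}dx=-\sqrt\pi\,\zeta(3/2)$, we obtain \eqref{frho}. On $(0,L/2)$ the density of $\omega$ is $O\big((Lx)^{-1/2}\big)$, and on $(L/2,L)$ we have $h=O(e^{-L/2})$. Hence $\int h\,d\omega=O(L^{-1/2})$, which gives \eqref{fomega}.
\end{proof}

\section{Loop equation approach}\label{sec3}

In this section $t\in[0,1]$ is fixed. For $z\in\C\setminus[0,\infty)$ let $X=\sum_{j=1}^N(x_j-z)^{-1}$ and
\begin{equation*}
m(z)=\E_tX=\int\frac{d\mu_t(x)}{x-z},\qquad V(z)=\E_t\big(X-m(z)\big)^2,\qquad
B(z)=\int\frac{\beta_t(x)\,d\mu_t(x)}{x-z}.
\end{equation*}
Our aim is to estimate $\Delta=m-m_*$, the Stieltjes transform of the signed measure $\nu_t=\mu_t-\rho$. We write $g[x,y]=\frac{g(x)-g(y)}{x-y}$ for divided differences, with $g[x,x]=g'(x)$.

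\subsection{The loop equation and its variance term}

\begin{prop}\label{prop-loop}
For $z\in\C\setminus[0,\infty)$,
\begin{equation}\label{loop}
z\Delta\,(a+m+m_*)=B-zV,
\end{equation}
and
\begin{equation}\label{var}
|V(z)|\le\operatorname{dist}\big(z,[0,\infty)\big)^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Let $p$ be the joint density of $x_1,\dots,x_N$, and let $\phi(x)=x/(x-z)$. The integral of $\sum_j\partial_{x_j}\big(\phi(x_j)p\big)$ over $(0,\infty)^N$ vanishes, which means that
\begin{equation*}
\E_t\Bigg[\sum_{i,j=1}^N\phi[x_i,x_j]+\sum_{j=1}^N\phi(x_j)\frac{w_t'(x_j)}{w_t(x_j)}\Bigg]=0.
\end{equation*}
The double sum equals $-zX^2$. By \eqref{logder}, the single sum has mean $B-aN-azm$. Thus
\begin{equation*}
zm(m+a)+aN=B-zV.
\end{equation*}
By \eqref{stieltjes}, $zm_*(m_*+a)+aN=0$. Subtracting, we get \eqref{loop}.

For \eqref{var}, let $P$ be the orthogonal projection in $L^2(w_t\,dx)$ onto the polynomials of degree less than $N$, and let $R$ be multiplication by $(x-z)^{-1}$. The points $x_j$ form a determinantal process whose kernel is that of $P$ (see, e.g., \cite{PS}). Its one- and two-point functions give, in terms of the Hilbert-Schmidt norm,
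\begin{equation*}
|V|\le\E_t|X-m|^2=\|RP\|_{\rm HS}^2-\|PRP\|_{\rm HS}^2=\|(I-P)RP\|_{\rm HS}^2.
\end{equation*}
If $q$ is a polynomial of degree less than $N$, then so is $(q(x)-q(z))/(x-z)$, and hence $(I-P)Rq=q(z)(I-P)R1$. So $(I-P)RP$ has rank at most one. Its Hilbert-Schmidt norm is therefore equal to its operator norm, which is at most $\|R\|=\operatorname{dist}(z,[0,\infty))^{-1}$.
\end{proof}

\subsection{Contours}
For $k=1,2$ let $\Ga_k$ be the boundary, oriented upwards, of the sector
\begin{equation*}
\Sigma_k=\{z\in\C:\ |\operatorname{Im}z|\le\operatorname{Re}z+k\}.
\end{equation*}
The sector $\Sigma_2$ contains none of the points $2\pi in$ with $n\neq0$. So $f$ and $\beta$ are analytic in a neighborhood of $\Sigma_2$, and
\begin{equation}\label{growth}
f(z)=O\big(\ln(2+|z|)\big),\qquad \beta(z)=O\big(e^{-|z|/2}\big),\qquad z\in\Sigma_2.
\end{equation}

Let $z\in\Ga_1\cup\Ga_2$. Then $|z|\ge1/\sqrt2$ and $|\arg(-z)|\le3\pi/4$. We will use the following elementary fact: if complex numbers lie in an angle of opening $3\pi/4$ with vertex $0$, then the modulus of their sum is at least $\cos(3\pi/8)$ times the sum of their moduli. This is seen by projecting onto the bisector, and it holds for integrals as well. In particular,
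\begin{equation}\label{dist}
|x-z|\gtrsim x+|z|,\qquad x\ge0.
\end{equation}
By \eqref{var}, \eqref{dist} and $a^2L=4aN\ge4$, we get
\begin{equation}\label{basic}
|zV|\lesssim\frac1{|z|},\qquad |azS|=a\sqrt{|z|\,|z-L|}\gtrsim\sqrt{aN|z|}\gtrsim1.
\end{equation}

If $g$ is analytic in a neighborhood of $\Sigma_k$ and grows at most logarithmically in $\Sigma_k$, the residue theorem gives
\begin{equation}\label{cauchy1}
g[x,y]=-\frac1{2\pi i}\int_{\Ga_k}\frac{g(z)\,dz}{(x-z)(y-z)},\qquad x,y\ge0.
\end{equation}
Take $y=0$, multiply by $x$, and integrate against a signed measure $\sigma$ on $[0,\infty)$ with total mass zero and finite first moment. By \eqref{dist}, Fubini's theorem applies, and we obtain
\begin{equation}\label{cauchy2}
\int g\,d\sigma=\frac1{2\pi i}\int_{\Ga_k}g(z)\left(\int\frac{d\sigma(x)}{x-z}\right)dz.
\end{equation}

\subsection{Solution of the loop equation}

\begin{prop}\label{prop-sol}
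For $z\in\Ga_2$,
\begin{equation}\label{sol}
\Delta(z)=\frac1{azS(z)}\int\frac{\beta_t(x)\,d\rho(x)}{x-z}+O\left(\frac1{\sqrt{aN}\,|z|^{3/2}}\right).
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{apriori}
|\Delta(z)|\lesssim\frac1{|z|},\qquad z\in\Ga_1\cup\Ga_2.
\end{equation}
The number $a$ and all the numbers $(x-z)^{-1}$, $x\ge0$, lie in the angle between $1$ and $-1/z$, whose opening is at most $3\pi/4$. Therefore
\begin{equation*}
|a+m+m_*|\gtrsim a+\int\frac{d\mu_t(x)}{|x-z|}+\int\frac{d\rho(x)}{|x-z|}\gtrsim|B|+|aS|,
\end{equation*}
where we used $0\le\beta_t\le1$ and $aS=a+2m_*$. On the other hand, $|B-zV|\lesssim|B|+|aS|$ by \eqref{basic}. Now \eqref{loop} gives \eqref{apriori}.

Next, let $z\in\Ga_2$. Apply \eqref{cauchy2} on $\Ga_1$, with $\sigma=\nu_t$ and $g(\xi)=\beta(\xi)/(\xi-z)$. For $\xi\in\Ga_1$ both $|\xi|$ and $|\xi-z|$ are at least $1/\sqrt2$, so $|z|\le|\xi|+|\xi-z|\lesssim|\xi|\,|\xi-z|$. By \eqref{apriori} and \eqref{growth},
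\begin{equation*}
\left|\int\frac{\beta(x)\,d\nu_t(x)}{x-z}\right|\lesssim\int_{\Ga_1}\frac{|\beta(\xi)|\,|d\xi|}{|\xi|\,|\xi-z|}\lesssim\frac1{|z|}.
\end{equation*}
Since $\beta_t=1-t+t\beta$, this estimate and \eqref{apriori} show that replacing $\mu_t$ by $\rho$ in the definition of $B$ changes it by $O(1/|z|)$. Finally, $a+m+m_*=aS+\Delta$, so \eqref{loop} can be written as
\begin{equation*}
azS\,\Delta=B-zV-z\Delta^2=\int\frac{\beta_t(x)\,d\rho(x)}{x-z}+O\left(\frac1{|z|}\right).
\end{equation*}
Dividing by $azS$ and using \eqref{basic}, we obtain \eqref{sol}.
\end{proof}

\section{Asymptotics of the mean of the linear statistic}\label{sec4}

From $f(0)=0$ and $-1\le f'\le0$ we have, for $x,y>0$,
\begin{equation}\label{dd}
-1\le f[x,y]\le0,\qquad yf[x,y]=f(y)-f(x)+xf[x,y]=f(y)+O(x).
\end{equation}
Hence the integrals
\begin{equation}\label{kappa}
\psi(x)=\int_0^\infty f[x,y]\,\frac{dy}{\sqrt y},\qquad
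\kappa=\frac1{2\pi^2}\int_0^\infty\beta(x)\psi(x)\,\frac{dx}{\sqrt x}
\end{equation}
converge absolutely, and $\psi(x)=O(1+x)$.

\begin{prop}\label{prop-mean}
For $0\le t\le1$,
\begin{equation}\label{mean}
\int f\,d\mu_t=\int f\,d\rho-\frac{1-t}2\ln\frac Na+t\kappa+O\left(\frac{1+a}{\sqrt{aN}}\right).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{stieltjes}, $\frac{m_*}{azS}=\frac1{2z}-\frac1{2zS}$ is the Stieltjes transform of $\frac12(\omega-\delta_0)$, and the main term in \eqref{sol} equals
\begin{equation*}
\frac{1-t}2\int\frac{d(\omega-\delta_0)(y)}{y-z}-\frac ta\iint\frac{\beta(x)\,d\rho(x)\,d\omega(y)}{(x-z)(y-z)}.
\end{equation*}
Multiply \eqref{sol} by $f(z)/(2\pi i)$ and integrate over $\Ga_2$. The function $|f(z)|\,|z|^{-3/2}$ is integrable there, and $f(0)=0$. So \eqref{cauchy1} and \eqref{cauchy2} give
\begin{equation*}
\int f\,d\nu_t=\frac{1-t}2\int f\,d\omega+t\kappa_L+O\left(\frac1{\sqrt{aN}}\right),\qquad
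\kappa_L=\frac1a\iint\beta(x)f[x,y]\,d\rho(x)\,d\omega(y).
\end{equation*}
In view of \eqref{fomega} and $L^{-1/2}=a/(2\sqrt{aN})$, it remains to show that $\kappa_L=\kappa+O(L^{-1/2})$.

Inserting the densities of $\rho$ and $\omega$, we find
\begin{equation}\label{kappaL}
\kappa_L=\frac1{2\pi^2}\int_0^L\beta(x)\psi_L(x)\sqrt{1-\frac xL}\,\frac{dx}{\sqrt x},\qquad
\psi_L(x)=\int_0^L\frac{f[x,y]\,dy}{\sqrt{y(1-y/L)}}.
\end{equation}
Let $\eta(u)=(1-u)^{-1/2}-1$ for $0<u<1$, and $\eta(u)=-1$ for $u\ge1$. The substitution $y=Lu$ and \eqref{dd} give
\begin{equation*}
\psi_L(x)-\psi(x)=\frac1{\sqrt L}\int_0^\infty\big(h(Lu)-\ln u-\ln L+O(x)\big)\frac{\eta(u)}{u^{3/2}}\,du.
\end{equation*}
The term $\ln L$ drops out, because
\begin{equation*}
\int_0^\infty\frac{\eta(u)}{u^{3/2}}\,du=\left[\frac{2(1-\sqrt{1-u})}{\sqrt u}\right]_0^1-2=0.
\end{equation*}
Moreover, $|h(Lu)|\le|h(u)|\lesssim1+|\ln u|$, and $(1+|\ln u|)\,\eta(u)u^{-3/2}$ is absolutely integrable. Hence $\psi_L(x)=\psi(x)+O\big((1+x)L^{-1/2}\big)$. In \eqref{kappaL}, the factor $\sqrt{1-x/L}$, extended by zero to $x>L$, is $1+O(x/L)$ and lies in $[0,1]$. Since $\beta$ decays exponentially, we conclude that $\kappa_L=\kappa+O(L^{-1/2})$.
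\end{proof}

\section{Proof of Theorem \ref{quant}}\label{sec5}

Substitute \eqref{mean} and \eqref{frho} into \eqref{interp} and integrate over $t$. By Stirling's formula, $\ln N!-N\ln N+N=\frac12\ln(2\pi N)+O(N^{-1})$, so we obtain
\begin{equation*}
\ln Z_N=N^2\ln b-\zeta\left(\frac32\right)\sqrt{\frac{aN}\pi}+\frac12\ln(2\pi N)-\frac14\ln\frac Na+\frac\kappa2
+O\left(\frac{1+a^2}{\sqrt{aN}}\right).
\end{equation*}
This is \eqref{quanteq} with $\frac14\ln2+\frac12\ln\pi+\frac\kappa2$ in place of $c_0$. It remains to evaluate $\kappa$.

Expand $\beta(x)=\sum_{n\ge1}xe^{-nx}$ in \eqref{kappa}. Since $f[x,y]\le0$, we may integrate term by term:
\begin{equation}\label{kappasum}
\kappa=\frac1{2\pi^2}\sum_{n=1}^\infty\int_0^\infty\!\!\int_0^\infty e^{-nx}\left(h[x,y]-\frac{\ln x-\ln y}{x-y}\right)\sqrt{\frac xy}\,dx\,dy.
\end{equation}
For the logarithmic part, the classical integral $\int_0^\infty\frac{\ln u}{u-1}\frac{du}{\sqrt u}=\pi^2$ and the substitution $y=xu$ give
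\begin{equation*}
\int_0^\infty\!\!\int_0^\infty e^{-nx}\,\frac{\ln x-\ln y}{x-y}\sqrt{\frac xy}\,dx\,dy=\pi^2\int_0^\infty e^{-nx}\,dx=\frac{\pi^2}n.
\end{equation*}
For the other part, $h'(x)=\sum_{m\ge1}e^{-mx}$ implies
\begin{equation*}
h[x,y]=\sum_{m=1}^\infty\int_0^1e^{-m\theta x-m(1-\theta)y}\,d\theta.
\end{equation*}
All terms are positive, and the integrals over $x$ and $y$ are Gamma integrals. The $m$-th term contributes
\begin{equation*}
\frac\pi{2\sqrt m}\int_0^1\frac{d\theta}{(n+m\theta)^{3/2}\sqrt{1-\theta}}
=\frac\pi{(m+n)\sqrt m}\left[-\sqrt{\frac{1-\theta}{n+m\theta}}\,\right]_0^1=\frac\pi{(m+n)\sqrt{mn}}.
\end{equation*}
Thus \eqref{kappasum} becomes
\begin{equation*}
\frac\kappa2=\frac1{4\pi}\sum_{n=1}^\infty\left[-\frac\pi n+\sum_{m=1}^\infty\frac1{(m+n)\sqrt{mn}}\right],
\end{equation*}
in agreement with \eqref{c0}. This proves Theorem \ref{quant}, and with it Theorem \ref{main}.\qed

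\begin{thebibliography}{99}

\bibitem{BCW}
E. L. Basor, Y. Chen and H. Widom, Determinants of Hankel matrices, {\it J. Funct. Anal.} {\bf 179} (2001), 214--234; arXiv:math/0006070.

\bibitem{BB}
P. Bleher and T. Bothner, Calculation of the constant factor in the six-vertex model, {\it Ann. Inst. Henri Poincar\'e D} {\bf 1} (2014), 363--427; arXiv:1306.3510.

\bibitem{BL}
P. Bleher and K. Liechty, Exact solution of the six-vertex model with domain wall boundary conditions. Critical line between ferroelectric and disordered phases, {\it J. Stat. Phys.} {\bf 134} (2009), 463--485.

\bibitem{BG}
G. Borot and A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the one-cut regime, {\it Commun. Math. Phys.} {\bf 317} (2013), 447--483.

\bibitem{BD}
J. Breuer and M. Duits, Universality of mesoscopic fluctuations for orthogonal polynomial ensembles, {\it Commun. Math. Phys.} {\bf 342} (2016), 491--531; arXiv:1411.5205.

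\bibitem{FRW}
P. J. Forrester, A. A. Rahman and N. S. Witte, Large $N$ expansions for the Laguerre and Jacobi $\beta$ ensembles from the loop equations, {\it J. Math. Phys.} {\bf 58} (2017), 113303; arXiv:1707.04842.

\bibitem{HXZ}
Y. Huang, S.-X. Xu and Y.-Q. Zhao, Asymptotics of the finite-temperature Bessel kernel determinant, preprint, arXiv:2612.32059.

\bibitem{I}
A. G. Izergin, Partition function of the six-vertex model in a finite volume, {\it Soviet Phys. Dokl.} {\bf 32} (1987), 878--880.

\bibitem{ICK}
A. G. Izergin, D. A. Coker and V. E. Korepin, Determinant formula for the six-vertex model, {\it J. Phys. A} {\bf 25} (1992), 4315--4334.

\bibitem{J}
K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, {\it Duke Math. J.} {\bf 91} (1998), 151--204.

\bibitem{K}
V. E. Korepin, Calculation of norms of Bethe wave functions, {\it Commun. Math. Phys.} {\bf 86} (1982), 391--418.

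\bibitem{PS}
L. Pastur and M. Shcherbina, {\it Eigenvalue Distribution of Large Random Matrices}, Math. Surveys Monogr. {\bf 171}, Amer. Math. Soc., Providence, RI, 2011.

\bibitem{Z}
P. Zinn-Justin, Six-vertex model with domain wall boundary conditions and one-matrix model, {\it Phys. Rev. E} {\bf 62} (2000), 3411--3418.

\end{thebibliography}

\end{document}
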